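\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\diver}{{\rm div}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator*{\esslim}{ess\,lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

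\title[A short proof for kinetic Mean Field Games]{A short proof of existence and uniqueness for first order kinetic Mean Field Games with local couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinetic mean field games model large populations of agents who choose their acceleration. Griffin-Pickering and M\'esz\'aros proved that the first order system with local couplings of polynomial growth has a weak solution, that the density is unique, and that the value function is unique where the density is positive. We give a short, self-contained proof of this theorem, and remove one of its hypotheses. The density is produced by the Hahn--Banach theorem in a product of Lebesgue spaces. The value function is the pointwise upper limit of a minimizing sequence of smooth functions. No averaging lemma, commutator estimate or compactness theorem for value functions is needed.
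\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games (MFG) were introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC} to describe equilibria among a very large number of small, interacting agents. If there is no noise and the costs depend on the pointwise value of the density, then neither the equations nor the couplings have an evident smoothing effect. For potential games one can turn instead to convex duality, as in the dynamic formulation of optimal transport \cite{BB}. This is how weak solutions were built in \cite{Car,CG,CGPT}.

This note concerns the \emph{kinetic} system
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
-\partial_t u-v\cdot D_xu+H(x,v,D_vu)=f(x,v,m), & \text{in }(0,T)\times\M\times\R^d,\\
\partial_t m+v\cdot D_xm-\diver_v\big(mD_pH(x,v,D_vu)\big)=0, & \text{in }(0,T)\times\M\times\R^d,\\
m(0)=m_0,\quad u(T)=g(x,v,m_T), & \text{in }\M\times\R^d.
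\end{array}\right.
\end{equation}
The position $x$ belongs to $\M\in\{\T^d,\R^d\}$, the velocity $v$ belongs to $\R^d$, and the horizon $T>0$ is arbitrary. Existence and uniqueness of weak solutions to \eqref{eq:main} is a theorem of Griffin-Pickering and M\'esz\'aros \cite[Theorem 2.4]{GM}. Our purpose is to prove it by elementary means.

\medskip
\noindent{\bf Review of related work.}
\medskip

Games with control on the acceleration and nonlocal, regularizing couplings are studied in \cite{AMMT,BC,CM}. For local couplings with diffusion in the velocity we refer to \cite{AGM,Mim}. Among non-kinetic first order problems, the planning problem on the whole space is treated by Orrieri--Porretta--Savar\'e \cite{OPS}. More recently, Gomes--\"U\c{c}er \cite{GU} used monotone operators to handle non-separable Hamiltonians on the torus, and identified a maximal value function. In these last two works the Hamiltonian controls the full spatial gradient of $u$.

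In \eqref{eq:main} it controls only $D_vu$. Moreover, the state space is not compact and $m_0$ may vanish. As far as we know, the only proof that deals with this setting is the original one \cite[Sections 3--7, Appendices A and B]{GM}. It applies Fenchel--Rockafellar duality in spaces of bounded continuous functions, and then has to eliminate finitely additive measures. It obtains strong compactness of minimizing sequences from the $L^1$ averaging lemma of Golse--Saint-Raymond \cite{GSR} and a Sobolev bootstrap, and restores equi-integrability of the right hand sides with a lemma from \cite{KV}. It constructs time traces as measures. Finally, it relies on commutator estimates, including that of \cite{DLode}, and on a regularization with four coupled parameters.

\medskip
\noindent{\bf Description of the proof.}
\medskip

We dispense with all of these tools, thanks to four observations.

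\smallskip
(1) In the frame that moves with free transport, $\partial_t+v\cdot D_x$ becomes $\partial_t$, and $D_v$ becomes an operator whose coefficients depend only on $t$. Convolution in $(x,v)$ commutes with both. Subsolutions are monotone in time up to an integrable error, so their traces are pointwise limits.

(2) Once a constant is subtracted from $H$, the nonlinear part of the Hamilton--Jacobi functional is finite on the whole of a product of Lebesgue spaces. The Hahn--Banach theorem then gives the optimal density and flux directly as functions.

(3) Giving each agent a Gaussian random acceleration produces a single competitor whose density is continuous and positive on the entire reachable set. Comparison with it gives all the local estimates at once.

(4) The value functions need not converge. By Mazur's lemma there is a smooth minimizing sequence $(\phi_n)_n$ whose velocity gradients converge strongly, and we take
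\[
u:=\limsup_{n\to\infty}\phi_n .
\]
The Hamilton--Jacobi inequality, integrated along free trajectories, passes to this limit by Fatou's lemma.

\smallskip
Several ingredients are borrowed. The two variational problems, the use of controllability for local estimates, truncation from below, and the use of the maximum of two solutions are taken from \cite{GM}, which builds on \cite{Car,CG,CGPT}. Traces obtained from monotonicity in time appear in \cite{OPS}. The splitting of the duality gap into non-negative terms is used in \cite{OPS,San}. The moving frame is classical in kinetic theory, see for instance \cite{DLbol}, and convex combinations are a familiar substitute for compactness, as in \cite{DS}. Uniqueness of $m$ is the monotonicity argument of \cite{LL}. For $u$ we perturb to a strict subsolution, as is customary for viscosity solutions \cite{CIL}. Our contribution is (2)--(4) and the resulting proof, which quotes only textbook analysis. The Sobolev estimates of \cite[Theorem 2.5]{GM} are a separate result, under further hypotheses, and are not discussed here.

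\smallskip
Section \ref{sec:main} states the theorem. Section \ref{sec:var} introduces the variational problems and constructs the density. Section \ref{sec:HJ} records two properties of subsolutions, and Section \ref{sec:ineq} tests subsolutions against solutions of the continuity equation. The value function is built in Section \ref{sec:u}, and the proof is concluded in Section \ref{sec:end}. Three routine lemmas are proved in Appendices \ref{app:time} and \ref{app:max}.

\section{Standing Assumptions and Main Result}\label{sec:main}

We write $Z:=\M\times\R^d$, $z=(x,v)$ and $Q:=(0,T)\times Z$. A prime on an exponent denotes its H\"older conjugate. Integrals are with respect to Lebesgue measure, and $C$ is a positive constant that may change from line to line.

Let $\cF(z,m)$ and $\cG(z,m)$ be the antiderivatives in $m$ of $f$ and $g$ that vanish at $m=0$, extended by $+\infty$ to $m<0$. Thus $f=\partial_m\cF$ and $g=\partial_m\cG$ for $m>0$. At $m=0$ these are right derivatives, possibly equal to $-\infty$, and we set $0\cdot(-\infty)=0$.

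\begin{assumption}\label{hyp}
There are $r>1$, $q\ge s>1$, $c>0$, $C_H\ge0$ and $C_F,C_G\in L^1(Z)$ such that the following hold.
\begin{enumerate}
\item[(H1)] $H$ is continuous, $H(z,\cdot)$ is convex and differentiable, and
\[
\tfrac1{cr}|p|^r-C_H\le H(z,p)\le\tfrac cr|p|^r+C_H .
\]
\item[(H2)] On $Z\times[0,\infty)$, $\cF$ is continuous, strictly convex in $m$, and
\[
\tfrac1{cq}m^q-C_F(z)\le\cF(z,m)\le\tfrac cqm^q+C_F(z).
\]
\item[(H3)] On $Z\times[0,\infty)$, $\cG$ is continuous, strictly convex in $m$, and
\[
\tfrac1cm^s-C_G(z)\le\cG(z,m)\le cm^s+C_G(z).
\]
\item[(H4)] $m_0$ is a bounded, continuous probability density on $Z$.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{GM}, except that we do not ask $H(\cdot,0)_+$ to vanish at infinity. The \emph{reachable set} is
\[
\cU_{m_0}:=\big(\{0\}\times\{m_0>0\}\big)\cup\big((0,T]\times Z\big).
\]
The notion of solution is that of \cite[Definition 2.3]{GM}.

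\begin{definition}\label{def:sol}
A pair $(u,m)$ is a weak solution to \eqref{eq:main} if:
\begin{enumerate}
\item[(i)] $u\in L^1_\loc(\cU_{m_0})$, $D_vu\in L^r_\loc(\cU_{m_0})$ and $m|D_vu|^r\in L^1(Q)$;
\item[(ii)] $0\le m\in L^q(Q)$ and $0\le m_T\in L^s(Z)$;
\item[(iii)] $(u_0)_+\in(L^\infty+L^{q'})(Z)$, and $(u_0)_-$ is a locally finite Radon measure on $\{m_0>0\}$;
\item[(iv)] $-\partial_tu-v\cdot D_xu+H(z,D_vu)\le f(z,m)$ in $\sD'(Q)$, and $u_T\le g(z,m_T)$ in $\sD'(Z)$;
\item[(v)] the second equation of \eqref{eq:main} holds in $\sD'(Q)$, and $m$ has weak traces $m_0$ and $m_T$;
\item[(vi)] $\int_Zm_0u_0$ is finite;
\item[(vii)] one has
\[
\int_Zm_0u_0=\int_Qm\big[f(z,m)+D_pH(z,D_vu)\cdot D_vu-H(z,D_vu)\big]+\int_Zm_T\,g(z,m_T).
\]
\end{enumerate}
\end{definition}

Condition (iv) presupposes that $f(z,m)$ and $g(z,m_T)$ are locally integrable. Condition (v) is written out in \eqref{eq:CE} below. As in \cite[Appendix A]{GM}, the traces of $u$ are defined by
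\begin{equation}\label{eq:weaktrace}
\langle u_\tau,\psi\rangle:=\esslim_{t\to\tau}\int_Zu\big(t,x+(t-\tau)v,v\big)\psi(x,v)\dd x\dd v,\qquad\tau\in\{0,T\},\quad0\le\psi\in C^1_c(Z).
\end{equation}
The negative part of $u_0$ is considered only on the open set $\{m_0>0\}$, and $\int_Zm_0u_0$ is the integral of $m_0$ against $u_0$ over that set. We will see in Section \ref{sec:HJ} that the traces are in fact functions.

\begin{theorem}[{cf.\ \cite[Theorem 2.4]{GM}}]\label{thm:main}
Under Assumption \ref{hyp}, system \eqref{eq:main} has a weak solution. Any two weak solutions $(u_1,m_1)$ and $(u_2,m_2)$ satisfy $m_1=m_2$ a.e.\ in $Q$ and $u_1=u_2$ a.e.\ in $\{m_1>0\}$.
\end{theorem}

\section{Variational problems in duality}\label{sec:var}

\subsection{Two reductions}
For a function $h$ on $[0,T]\times Z$, set $h^\sharp(t,x,v):=h(t,x+tv,v)$. This smooth change of variables preserves Lebesgue measure, $\cU_{m_0}$ and $m_0$. In the sense of distributions,
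\[
(\partial_th+v\cdot D_xh)^\sharp=\partial_th^\sharp,\qquad(D_vh)^\sharp=\nabla h^\sharp,
\]
where
\[
\nabla:=D_v-tD_x=\sigma(t)^\top D_z,\qquad\sigma(t):=\begin{pmatrix}-tI_d\\ I_d\end{pmatrix}.
\]
We apply $\sharp$ to the unknowns and the data, with $t=T$ for terminal quantities. \emph{From now on we work in this frame, and omit both the symbol $\sharp$ and the arguments $(t,z)$ of the data.} The functions $H$, $\cF$ and $C_F\in L^1(Q)$ now depend on time, and the growth conditions are unchanged. The trace \eqref{eq:weaktrace} becomes $\esslim_{t\to\tau}\int_Zu(t)\psi$. Condition (v) says that, for $a=-D_pH(\nabla u)$,
\begin{equation}\label{eq:CE}
\int_Qm(\partial_t\phi+a\cdot\nabla\phi)=\int_Zm_T\phi(T)-\int_Zm_0\phi(0)\qquad\text{for all }\phi\in C_c^\infty([0,T]\times Z).
\end{equation}

Let $B_R:=\{|z|<R\}$ if $\M=\R^d$, and $B_R:=\T^d\times\{|v|<R\}$ if $\M=\T^d$. We fix cut-offs $\zeta_R\in C_c^\infty(B_{2R})$ with $0\le\zeta_R\le1$, $\zeta_R=1$ on $B_R$ and $|\nabla\zeta_R|\le C/R$. The following lemma is proved in Appendix \ref{app:time}.

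\begin{lemma}[Conservation of mass]\label{lem:mass}
Let $0\le m\in L^q(Q)$ and $0\le m_T\in L^s(Z)$. Let $a:Q\to\R^d$ be measurable, with $m|a|\le Cm+\eta$ for some $\eta\in L^1(Q)$. If \eqref{eq:CE} holds, then $\int_Qm=T$ and $\int_Zm_T=1$.
\end{lemma}

Convexity and (H1) give
\begin{equation}\label{eq:DpH}
|D_pH(p)|\le C(1+|p|^{r-1}).
\end{equation}
By (i), the lemma therefore applies to every weak solution. It follows that $(u,m)$ is a weak solution for $H$ if and only if $(u+C_H(T-t),m)$ is one for $H-C_H$: both sides of (vii) increase by $C_HT$, and the other conditions are unaffected. So we may, and do, assume that
\begin{equation}\label{eq:H}
C^{-1}|p|^r-C\le H(p)\le C|p|^r .
\end{equation}

\subsection{Fenchel gaps}
Define
\[
L(a):=\sup_{p\in\R^d}\{-a\cdot p-H(p)\},\qquad\cF^*(\beta):=\sup_{m\ge0}\{\beta m-\cF(m)\},
\]
and define $\cG^*$ in the same way. The function $\cF^*$ is convex and non-decreasing, and
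\begin{equation}\label{eq:conj}
C^{-1}|a|^{r'}\le L(a)\le C(1+|a|^{r'}),\qquad\big(C^{-1}\beta_+^{q'}-C_F\big)_+\le\cF^*(\beta)\le C\beta_+^{q'}+C_F .
\end{equation}
The gaps in Fenchel's inequality are the non-negative quantities
\begin{gather*}
E_H(p,a):=H(p)+L(a)+a\cdot p,\\
E_F(\beta,m):=\cF^*(\beta)+\cF(m)-\beta m,\qquad E_G(\gamma,m):=\cG^*(\gamma)+\cG(m)-\gamma m .
\end{gather*}
We have $E_H(p,a)=0$ exactly when $a=-D_pH(p)$, and $E_F(f(m),m)=0$ whenever $f(m)$ is finite. For $m,m'\ge0$,
\begin{align}
|p|^r&\le C\big(E_H(p,a)+1+|a|^{r'}\big),\label{eq:gapH}\\
\beta_+^{q'}&\le C\big(E_F(\beta,m)+m^q+C_F\big),\label{eq:gapF}\\
(m'-m)\beta&\le E_F(\beta,m)+\cF(m')-\cF(m).\label{eq:slope}
\end{align}
The first two bounds follow from \eqref{eq:H}, \eqref{eq:conj} and Young's inequality. The third restates $E_F(\beta,m')\ge0$. By \eqref{eq:gapF}, and because $\cF(m)\le mf(m)\le\cF(2m)-\cF(m)$,
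\begin{equation}\label{eq:fm}
f(m)_+\in L^{q'}(Q)\quad\text{and}\quad mf(m)\in L^1(Q)\qquad\text{whenever }0\le m\in L^q(Q).
\end{equation}
Each statement about $(\cF,f,q,Q)$ has a counterpart for $(\cG,g,s,Z)$, which we cite by the same number.

\subsection{The two optimal control problems}
For $\phi\in C_c^\infty([0,T]\times Z)$, put $\beta_\phi:=-\partial_t\phi+H(\nabla\phi)$.

\begin{problem}\label{prob:A}
Find the infimum $I$, over $\phi\in C_c^\infty([0,T]\times Z)$, of
\[
\cA(\phi):=\int_Q\cF^*(\beta_\phi)+\int_Z\cG^*(\phi(T))-\int_Zm_0\phi(0).
\]
\end{problem}

A \emph{flow} is a triple $(m,a,m_T)$ that satisfies \eqref{eq:CE} and
\[
0\le m\in(L^1\cap L^q)(Q),\qquad m|a|^{r'}\in L^1(Q),\qquad0\le m_T\in(L^1\cap L^s)(Z).
\]

\begin{problem}\label{prob:B}
Minimize, over all flows,
\[
\cB(m,a,m_T):=\int_Q\big[mL(a)+\cF(m)\big]+\int_Z\cG(m_T).
\]
\end{problem}

Both functionals take finite values, by the growth conditions. For a flow, \eqref{eq:CE} can be rewritten as
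\begin{equation}\label{eq:CE2}
\int_Zm_0\phi(0)=\int_Qm\big[L(a)+\beta_\phi-E_H(\nabla\phi,a)\big]+\int_Zm_T\phi(T).
\end{equation}
Hence
\begin{equation}\label{eq:gap}
\cA(\phi)+\cB(m,a,m_T)=\int_QmE_H(\nabla\phi,a)+\int_QE_F(\beta_\phi,m)+\int_ZE_G(\phi(T),m_T)\ge0 .
\end{equation}

The next lemma is the only place where controllability is used.

\begin{lemma}[A positive flow]\label{lem:ref}
There is a flow $(\bar m,\bar a,\bar m_T)$ such that $\bar m$ is bounded and continuous on $[0,T]\times Z$ and positive on $\cU_{m_0}$. Each $\bar m(t)$ is a probability density, and $\bar m_T=\bar m(T)$.
\end{lemma}

\begin{proof}
The Gramian
\[
\Gamma(t):=\int_0^t\sigma(\tau)\sigma(\tau)^\top\dd\tau=\begin{pmatrix}\frac{t^3}3I_d&-\frac{t^2}2I_d\\[2pt]-\frac{t^2}2I_d&tI_d\end{pmatrix}
\]
has determinant $(t^4/12)^d$. Let $\omega$ be a standard Gaussian vector in $\R^{2d}$, and set
\[
\bar m(t,z):=\E\big[m_0(z-\Gamma(t)\omega)\big],\qquad(\bar m\bar a)(t,z):=\E\big[\sigma(t)^\top\omega\;m_0(z-\Gamma(t)\omega)\big].
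\]
By (H4), $\bar m$ is bounded and continuous, each $\bar m(t)$ has mass one, and $\bar m(0)=m_0$. For $t>0$ we have $\bar m(t,z)>0$, since $\Gamma(t)$ is invertible. Jensen's inequality gives $\int_Z\bar m|\bar a|^{r'}\le\E|\sigma(t)^\top\omega|^{r'}\le C$. Finally,
\[
\frac{\rm d}{{\rm d}t}\phi(t,z+\Gamma(t)\omega)=\big(\partial_t\phi+\sigma(t)^\top\omega\cdot\nabla\phi\big)(t,z+\Gamma(t)\omega).
\]
Integrating against $m_0(z)\dd z\dd t$ and taking expectations gives \eqref{eq:CE}.
\end{proof}

\subsection{Duality}
By \eqref{eq:gap} and Lemma \ref{lem:ref}, $I$ is finite. We use the Hahn--Banach theorem in the following form \cite[Theorem III.5]{RS}. If $J$ is a real-valued convex function on a real vector space $Y$, then every linear functional $\ell\le J$ on a subspace extends to a linear functional $\ell\le J$ on $Y$.

\begin{lemma}\label{lem:duality}
There is a flow with $\cB(m,a,m_T)=-I$.
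\end{lemma}

\begin{proof}
On $Y:=L^{q'}(Q)\times L^{rq'}(Q;\R^d)\times L^{s'}(Z)$ consider
\[
J(\alpha,p,\gamma):=\int_Q\cF^*(H(p)-\alpha)+\int_Z\cG^*(\gamma)-I .
\]
This function is convex. By \eqref{eq:H} and \eqref{eq:conj} it is bounded on bounded subsets of $Y$. On the subspace of triples $(\partial_t\phi,\nabla\phi,\phi(T))$, each of which determines $\phi$, let $\ell$ take the value $\int_Zm_0\phi(0)$. Then $\ell\le J$ by the definition of $I$. Extend $\ell$ to $Y$, keeping this inequality. The extension is bounded on the unit ball, so
\[
\ell(\alpha,p,\gamma)=-\int_Q(m\alpha+w\cdot p)+\int_Zm_T\gamma
\]
for some $m\in L^q(Q)$, $w\in L^{(rq')'}(Q;\R^d)$ and $m_T\in L^s(Z)$. On the subspace, this formula is \eqref{eq:CE} with $w$ in place of $ma$. The inequality $\ell\le J$ reads
\begin{equation}\label{eq:HB}
\int_Q\big[-m\alpha-w\cdot p-\cF^*(H(p)-\alpha)\big]+\int_Z\big[m_T\gamma-\cG^*(\gamma)\big]\le-I .
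\end{equation}

We may replace both integrands by their pointwise suprema. Indeed, let $y_1=0,y_2,\dots$ be dense in $\R^{1+d}$. On $(0,T)\times B_N$ let $(\alpha,p)$ be the first of $y_1,\dots,y_N$ that maximizes the first integrand, and let $(\alpha,p)=0$ elsewhere. Choose $\gamma$ similarly. The resulting integrands are integrable and increase with $N$ to the suprema, so monotone convergence applies.

The second supremum is $\cG(m_T)$. Substituting $\beta=H(p)-\alpha$, we see that the first is
\[
\sup_\beta\{m\beta-\cF^*(\beta)\}+\sup_p\{-w\cdot p-mH(p)\}=\cF(m)+\sup_p\{-w\cdot p-mH(p)\}.
\]
Both are finite a.e. Therefore $m\ge0$, $m_T\ge0$, and $w=0$ a.e.\ on $\{m=0\}$. We can thus write $w=ma$, and \eqref{eq:HB} becomes $\cB(m,a,m_T)\le-I$. By \eqref{eq:conj}, $m|a|^{r'}\in L^1(Q)$. Since $m|a|\le m+m|a|^{r'}$, Lemma \ref{lem:mass} shows that $(m,a,m_T)$ is a flow. The inequality $\cB\ge-I$ follows from \eqref{eq:gap}.
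\end{proof}

\section{The Hamilton--Jacobi Inequality}\label{sec:HJ}

We need two facts about distributional subsolutions. They are proved in Appendices \ref{app:time} and \ref{app:max}.

\subsection{Traces and upper bounds}

\begin{lemma}\label{lem:trace}
Let $u,h\in L^1_\loc(Q)$ satisfy $\partial_tu\ge h$ in $\sD'(Q)$, with $h_-\in L^1((0,T)\times B_R)$ for every $R$. After $u$ is modified on a null set, for a.e.\ $z$ we have
\begin{equation}\label{eq:line}
u(t_1,z)+\int_{t_1}^{t_2}h(t,z)\dd t\le u(t_2,z),\qquad0<t_1<t_2<T,
\end{equation}
and the limits
\[
u_0(z):=\lim_{t\downarrow0}u(t,z)\in[-\infty,\infty),\qquad u_T(z):=\lim_{t\uparrow T}u(t,z)\in(-\infty,\infty]
\]
exist. They represent the weak traces: $\int_Zu(t)\psi\to\int_Zu_\tau\psi$ as $t\to\tau\in\{0,T\}$, for all $0\le\psi\in C_c(Z)$.
\end{lemma}

\begin{definition}\label{def:sub}
A \emph{subsolution} is a triple $(u,\beta,\gamma)\in L^1_\loc(Q)\times L^1_\loc(Q)\times L^1_\loc(Z)$, with $\nabla u\in L^r_\loc(Q)$, $\beta_+\in L^{q'}(Q)$ and $\gamma_+\in L^{s'}(Z)$, such that
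\[
-\partial_tu+H(\nabla u)\le\beta\quad\text{in }\sD'(Q),\qquad u_T\le\gamma .
\]
\end{definition}

Here Lemma \ref{lem:trace} applies with $h=H(\nabla u)-\beta\ge-C-\beta_+$. In particular, $u_T\le\gamma$ holds in $\sD'(Z)$ if and only if it holds a.e. By \eqref{eq:line}, the functions $u(t,\cdot)$, $u_0$ and $u_T$ are all bounded above by
\begin{equation}\label{eq:b}
b:=\gamma_++\int_0^T\beta_+\dd t+CT\in(L^\infty+L^{q'})(Z),
\end{equation}
where we used $s'\ge q'$. Thus $\int_Zm_0u_0$ is a Lebesgue integral with values in $[-\infty,\infty)$.

\subsection{Maxima}

\begin{lemma}\label{lem:max}
Let $(u_1,\beta_1,\gamma_1)$ and $(u_2,\beta_2,\gamma_2)$ be subsolutions, and let $A:=\{u_2>u_1\}$. Then
\[
\big(\max\{u_1,u_2\},\ \beta_1\one_{Q\setminus A}+\beta_2\one_A,\ \max\{\gamma_1,\gamma_2\}\big)
\]
is a subsolution, and $\nabla\max\{u_1,u_2\}=\one_{Q\setminus A}\nabla u_1+\one_A\nabla u_2$.
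\end{lemma}

\section{Duality for Subsolutions}\label{sec:ineq}

We now extend \eqref{eq:CE2}, as an inequality, from smooth functions to subsolutions. The result corresponds to \cite[Section 5]{GM}, and it serves for both existence and uniqueness.

\begin{proposition}\label{prop:ineq}
Let $(m,a,m_T)$ be a flow, and let $(u,\beta,\gamma)$ be a subsolution with $\int_Zm_0u_0>-\infty$. Then $m\beta$, $m_T\gamma$ and $mE_H(\nabla u,a)$ are integrable, and
\begin{equation}\label{eq:ineq}
\int_Zm_0u_0+\int_QmE_H(\nabla u,a)\le\int_Qm\big[L(a)+\beta\big]+\int_Zm_T\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Put $h:=H(\nabla u)-\beta$. We have
\begin{equation}\label{eq:lower}
m(h+a\cdot\nabla u)=m\big[E_H(\nabla u,a)+\beta_-\big]-m\big[L(a)+\beta_+\big].
\end{equation}
The first term on the right is non-negative, while the second term and $m_T\gamma_+$ are integrable. All the assertions therefore follow from
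\begin{equation}\label{eq:goal}
\int_Zm_0u_0+\int_Qm(h+a\cdot\nabla u)\le\int_Zm_T\gamma .
\end{equation}

{\bf Step 1: The case $u\ge-k$, for some $k>0$.}
With $b$ as in \eqref{eq:b}, we have $|u|\le b+k$, and \eqref{eq:line} gives $\int_0^Th\dd t\le b+k$. Since $h\ge C^{-1}|\nabla u|^r-C-\beta_+$, both $h$ and $|\nabla u|^r$ are integrable on $(0,T)\times B_R$ for every $R$.

Set $w:=ma$ and $\eta:=m(1+|a|^{r'})$, which are integrable on $Q$. A superscript $\e$ will denote convolution in $z$ alone with a standard mollifier $\rho_\e$. Fix $z$ and test \eqref{eq:CE} with functions $\chi(t)\rho_\e(z-\cdot)$. This shows that $m^\e(\cdot,z)$ has an absolutely continuous representative on $[0,T]$, with endpoint values $m_0^\e(z)$ and $m_T^\e(z)$, and derivative $-\nabla\cdot w^\e$.

For a.e.\ $z$, the function $u(\cdot,z)$ has bounded variation on $(0,T)$, and its derivative is at least $h(\cdot,z)$. Integration by parts in one variable gives
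\[
\int_0^T\big(hm^\e-u\,\nabla\cdot w^\e\big)\dd t\le u_Tm_T^\e-u_0m_0^\e .
\]
Multiply by $\zeta_R$, integrate over $Z$, and integrate by parts in $z$ for a.e.\ $t$:
\begin{equation}\label{eq:tested}
\int_Q\zeta_R\big(hm^\e+w^\e\cdot\nabla u\big)+\int_Qu\,w^\e\cdot\nabla\zeta_R\le\int_Z\zeta_R\big(u_Tm_T^\e-u_0m_0^\e\big).
\end{equation}
All these integrals converge absolutely. Indeed, $|w^\e|+|\nabla\cdot w^\e|\le C_\e\|w(t)\|_{L^1}$, so that $m^\e$ is bounded, and Young's inequality under the convolution gives
\[
|w^\e\cdot p|\le\delta\,m^\e|p|^r+C_\delta\,\eta^\e\qquad\text{for all }p\in\R^d,\ \delta>0 .
\]
For small $\delta$, this bound and \eqref{eq:H} also yield
\begin{equation}\label{eq:minorant}
hm^\e+w^\e\cdot\nabla u\ge-C\eta^\e-\beta_+m^\e .
\end{equation}

Let $R\to\infty$ with $\e$ fixed. The second term of \eqref{eq:tested} is $O(1/R)$, because $b+k\in L^\infty+L^{q'}$ and $w^\e\in L^1(0,T;L^1\cap L^q)$. Fatou's lemma applies to the first term by \eqref{eq:minorant}, and dominated convergence applies to the right hand side. Hence
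\[
\int_Zm_0^\e u_0+\int_Q\big(hm^\e+w^\e\cdot\nabla u\big)\le\int_Zm_T^\e u_T .
\]

Now let $\e\to0$ along a sequence for which $(m^\e,w^\e,\eta^\e)$ converges a.e. The right hand side of \eqref{eq:minorant} converges in $L^1(Q)$, so Fatou's lemma applies again. The initial term converges because $u_0\in L^\infty+L^{q'}$ and $m_0^\e\to m_0$ in $L^1\cap L^q$. The terminal term converges because $-k\le u_T\le\gamma_+\in L^{s'}$ and $m_T^\e\to m_T$ in $L^1\cap L^s$. As $u_T\le\gamma$, we obtain \eqref{eq:goal}.

{\bf Step 2: The general case.}
Since $H(0)\le0$, the triple $(-k,0,-k)$ is a subsolution. Apply Step 1 to its maximum with $(u,\beta,\gamma)$, given by Lemma \ref{lem:max}. As $u_0\le\max\{u_0,-k\}$, we find
\[
\int_Zm_0u_0+\int_{\{u>-k\}}m(h+a\cdot\nabla u)+\int_{\{u\le-k\}}mH(0)\le\int_Zm_T\max\{\gamma,-k\}.
\]
Let $k\to\infty$. The third term tends to zero, since $H(0)$ is bounded. By \eqref{eq:lower} and monotone convergence, the remaining terms give \eqref{eq:goal}.
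\end{proof}

\section{Existence of an Optimal Subsolution}\label{sec:u}

In this section $(\bar m,\bar a,\bar m_T)$ is the flow of Lemma \ref{lem:ref}, and $(m,a,m_T)$ is the flow of Lemma \ref{lem:duality}. We write $L^p(\bar m)$ for the Lebesgue space on $Q$ with weight $\bar m$. Since $\bar m$ is continuous and positive on $\cU_{m_0}$,
\begin{equation}\label{eq:embed}
L^p(\bar m)\subset L^p_\loc(\cU_{m_0}).
\end{equation}

\subsection{Bounds on minimizing sequences}

\begin{lemma}\label{lem:bounds}
There is a constant $C$ such that $\cA(\phi)\le I+1$ implies
\[
\int_Q\bar m|\nabla\phi|^r\le C,\qquad\int_Q\bar m\beta_\phi\ge-C,\qquad\int_Z\bar m_T\phi(T)\ge-C,\qquad\int_Q\bar m\phi\ge-C .
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:gap} for the flow $(\bar m,\bar a,\bar m_T)$. Each of its three integrals is at most $I+1+\cB(\bar m,\bar a,\bar m_T)$. The first bound then follows from \eqref{eq:gapH}, and the next two from \eqref{eq:slope} with $m'=0$. Moreover, $\|(\beta_\phi)_+\|_{L^{q'}}\le C$ by \eqref{eq:gapF}. Since $\cF^*,\cG^*\ge0$, we also have $\int_Zm_0\phi(0)\ge-I-1$. Testing \eqref{eq:CE} with $(T-t)\phi$ now gives
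\[
\int_Q\bar m\phi=T\int_Zm_0\phi(0)+\int_Q(T-t)\,\bar m\,(\partial_t\phi+\bar a\cdot\nabla\phi)\ge-C,
\]
because $\partial_t\phi+\bar a\cdot\nabla\phi\ge-L(\bar a)-(\beta_\phi)_+$.
\end{proof}

\subsection{The upper limit}

\begin{proposition}\label{prop:u}
There is $u\in L^1(\bar m)$, with $\nabla u\in L^r(\bar m)$, such that $(u,f(m),g(m_T))$ is a subsolution and
\begin{equation}\label{eq:reverse}
\int_Zm_0u_0\ge\int_Qm\big[L(a)+f(m)\big]+\int_Zm_T\,g(m_T).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Choice of the sequence.}
Take a minimizing sequence for Problem \ref{prob:A} with $\cA\le I+1$. By Lemma \ref{lem:bounds}, along a subsequence the gradients converge weakly in $L^r(\bar m)$ to some $P$. By Mazur's lemma, suitable convex combinations of their tails converge strongly. Since $\cA$ is convex, the same combinations of the functions still form a minimizing sequence. Passing to a further subsequence, we obtain $\phi_n\in C_c^\infty([0,T]\times Z)$ with $\cA(\phi_n)\le I+1$ and
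\begin{equation}\label{eq:fast}
\sum_n\big(\cA(\phi_n)-I\big)<\infty,\qquad S:=\sum_n|\nabla\phi_n-P|\in L^r(\bar m).
\end{equation}
In particular, $\nabla\phi_n\to P$ a.e. Write $\beta_n:=\beta_{\phi_n}$ and $\gamma_n:=\phi_n(T)$, and define
\[
u(t,z):=\limsup_{n\to\infty}\phi_n(t,z),\qquad(t,z)\in[0,T]\times Z .
\]

{\bf Step 2: The right hand sides.}
Since $\cB(m,a,m_T)=-I$, \eqref{eq:gap} and \eqref{eq:fast} show that
\begin{equation}\label{eq:summable}
\sum_nmE_H(\nabla\phi_n,a)\in L^1(Q),\qquad\sum_nE_F(\beta_n,m)\in L^1(Q),\qquad\sum_nE_G(\gamma_n,m_T)\in L^1(Z).
\end{equation}
By \eqref{eq:gapF},
\[
\hat\beta:=\sup_n(\beta_n)_+\in L^{q'}(Q),\qquad\hat\gamma:=\sup_n(\gamma_n)_+\in L^{s'}(Z).
\]
Also $E_F(\beta_n,m)\to0$ a.e. Take $\beta=\beta_n$ in \eqref{eq:slope} and let $n\to\infty$. Then let $m'\downarrow m$ and, where $m>0$, also $m'\uparrow m$. This gives
\begin{equation}\label{eq:betalim}
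\limsup_n\beta_n\le f(m)\quad\text{a.e.},\qquad\beta_n\to f(m)\quad\text{a.e.\ on }\{m>0\}.
\end{equation}
The same holds for $\gamma_n$, $g$ and $m_T$.

{\bf Step 3: Integrability.}
For $0\le t_1\le t_2\le T$,
\begin{equation}\label{eq:ftc}
\phi_n(t_1,z)=\phi_n(t_2,z)+\int_{t_1}^{t_2}\big[\beta_n-H(\nabla\phi_n)\big]\dd t,
\end{equation}
and the integrand is at most $\hat\beta+C$. Hence
\[
\phi_n(t,\cdot)\le\hat b:=\hat\gamma+\int_0^T\hat\beta\dd t+CT\in(L^\infty+L^{q'})(Z).
\]
The sequences $\bar m\phi_n$, $\bar m\beta_n$ and $\bar m_T\gamma_n$ thus have integrable majorants. Fatou's lemma for upper limits, Lemma \ref{lem:bounds} and \eqref{eq:betalim} give
\[
\int_Q\bar mu\ge-C,\qquad\int_Q\bar mf(m)\ge-C,\qquad\int_Z\bar m_T\,g(m_T)\ge-C .
\]
The positive parts of these integrands are integrable, by $u\le\hat b$ and \eqref{eq:fm}. Therefore $u,f(m)\in L^1(\bar m)$ and $g(m_T)\in L^1_\loc(Z)$.

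{\bf Step 4: The gradient.}
Fix $\xi\in\R^d$. We have
\[
\phi_n(t,z+\sigma(t)\xi)=\phi_n(t,z)+\int_0^1\xi\cdot\nabla\phi_n(t,z+\lambda\sigma(t)\xi)\dd\lambda .
\]
As $S\in L^1_\loc(Q)$, Fubini's theorem gives $\int_0^1S(t,z+\lambda\sigma(t)\xi)\dd\lambda<\infty$ for a.e.\ $(t,z)$. At such points the integral above has a finite limit. Taking upper limits, we obtain
\[
u(t,z+\sigma(t)\xi)-u(t,z)=\int_0^1\xi\cdot P(t,z+\lambda\sigma(t)\xi)\dd\lambda\qquad\text{a.e.\ in }Q .
\]
Replace $\xi$ by $\delta\xi$, divide by $\delta$, and let $\delta\to0$ in $\sD'(Q)$. This shows that $\nabla u=P$.

{\bf Step 5: The Hamilton--Jacobi inequality.}
Take upper limits in \eqref{eq:ftc}, using Fatou's lemma and \eqref{eq:betalim}. For a.e.\ $z$ and all $0\le t_1<t_2\le T$,
\[
u(t_1,z)\le u(t_2,z)+\int_{t_1}^{t_2}\big[f(m)-H(\nabla u)\big]\dd t .
\]
Forming difference quotients in time gives $-\partial_tu+H(\nabla u)\le f(m)$ in $\sD'(Q)$. Next let $t_1\uparrow T=t_2$, and then $t_2\downarrow0=t_1$. We find that the traces of $u$ satisfy
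\[
u_T\le\limsup_n\gamma_n\le g(m_T),\qquad u_0\ge\limsup_n\phi_n(0)\qquad\text{a.e.\ in }Z .
\]
With Step 3 and \eqref{eq:fm}, this shows that $(u,f(m),g(m_T))$ is a subsolution.

{\bf Step 6: The value.}
Since $\phi_n(0)\le\hat b$, Fatou's lemma, \eqref{eq:CE2} and the first part of \eqref{eq:summable} give
\[
\int_Zm_0u_0\ge\limsup_n\int_Zm_0\phi_n(0)=\int_QmL(a)+\limsup_n\Big(\int_Qm\beta_n+\int_Zm_T\gamma_n\Big).
\]
By \eqref{eq:slope} with $m'=0$, the functions $m\beta_n$ have the integrable minorant $\cF(m)-\sum_jE_F(\beta_j,m)$. By \eqref{eq:betalim} they converge a.e.\ to $mf(m)$. The same reasoning applies to $m_T\gamma_n$. Fatou's lemma now gives \eqref{eq:reverse}.
\end{proof}

\section{Existence and uniqueness for the MFG system}\label{sec:end}

When $a=-D_pH(\nabla u)$ a.e.\ on $\{m>0\}$, the energy equality (vii) reads
\begin{equation}\label{eq:energy}
\int_Zm_0u_0=\int_Qm\big[L(a)+f(m)\big]+\int_Zm_T\,g(m_T).
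\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Existence.}
Take $(m,a,m_T)$ from Lemma \ref{lem:duality} and $u$ from Proposition \ref{prop:u}. The right hand side of \eqref{eq:reverse} is finite by \eqref{eq:fm}, so Proposition \ref{prop:ineq} applies to $(u,f(m),g(m_T))$. Comparing \eqref{eq:ineq} with \eqref{eq:reverse}, we obtain \eqref{eq:energy} and $mE_H(\nabla u,a)=0$ a.e. Hence $a=-D_pH(\nabla u)$ a.e.\ on $\{m>0\}$, and (v), (vi) and (vii) hold.

By \eqref{eq:gapH} we have $m|\nabla u|^r\in L^1(Q)$, which together with \eqref{eq:embed} gives (i). Conditions (ii) and (iv) hold by construction. Finally, (iii) follows from \eqref{eq:b}, from $m_0u_0\in L^1(Z)$, and from the continuity of $m_0$.

\smallskip
{\bf Uniqueness of $m$.}
Let $(u_i,m_i)$, $i=1,2$, be weak solutions, and set $a_i:=-D_pH(\nabla u_i)$. By \eqref{eq:DpH} and Lemma \ref{lem:mass}, $(m_i,a_i,m_{i,T})$ is a flow. By \eqref{eq:fm}, $(u_i,f(m_i),g(m_{i,T}))$ is a subsolution. Apply Proposition \ref{prop:ineq} to the first subsolution and the second flow, and subtract \eqref{eq:energy} for the second solution:
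\[
\int_Zm_0\big[(u_1)_0-(u_2)_0\big]\le\int_Qm_2\big[f(m_1)-f(m_2)\big]+\int_Zm_{2,T}\big[g(m_{1,T})-g(m_{2,T})\big].
\]
All the terms are integrable. Exchanging the indices and adding, we get
\[
\int_Q(m_1-m_2)\big[f(m_1)-f(m_2)\big]+\int_Z(m_{1,T}-m_{2,T})\big[g(m_{1,T})-g(m_{2,T})\big]\le0 .
\]
Since $f$ and $g$ are strictly increasing, $m_1=m_2=:m$ and $m_{1,T}=m_{2,T}=:m_T$ a.e.

\smallskip
{\bf Uniqueness of $u$.}
Let $\lambda>0$. The triple $(u_2-\lambda(T-t),\,f(m)-\lambda,\,g(m_T))$ is a subsolution. Set
\[
U:=\max\{u_1,u_2-\lambda(T-t)\},\qquad A:=\{u_2-\lambda(T-t)>u_1\}.
\]
By Lemma \ref{lem:max}, $(U,\,f(m)-\lambda\one_A,\,g(m_T))$ is a subsolution, and clearly $U_0\ge(u_1)_0$. Proposition \ref{prop:ineq} for the flow $(m,a_1,m_T)$, together with \eqref{eq:energy} for $u_1$, gives
\[
\int_Zm_0(u_1)_0\le\int_Zm_0U_0\le\int_Zm_0(u_1)_0-\lambda\int_Am .
\]
Thus $m=0$ a.e.\ on $A$. Letting $\lambda\downarrow0$, we find $u_2\le u_1$ a.e.\ on $\{m>0\}$. The opposite inequality follows by symmetry.
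\end{proof}

\appendix

\section{Mass and Time Traces}\label{app:time}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Testing \eqref{eq:CE} with $(T-t)\zeta_R$ gives
\begin{equation}\label{eq:massR}
\int_Qm\zeta_R=T\int_Zm_0\zeta_R+\int_Q(T-t)\,ma\cdot\nabla\zeta_R .
\end{equation}
Hence $M(R):=\int_{(0,T)\times B_R}m$ satisfies
\[
M(R)\le C+CR^{-1}M(2R),\qquad R\ge1 .
\]
H\"older's inequality gives $M(R)\le CR^{2d}$. Each use of the preceding bound lowers this exponent by one, so after $2d$ steps $M$ is bounded. Thus $m$ and $ma$ are integrable, and letting $R\to\infty$ in \eqref{eq:massR} gives $\int_Qm=T$. Testing with $\zeta_R$ instead shows that $\int_Zm_T\zeta_R\to1$. As $m_T\ge0$, it has mass one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
The function $V:=u-\int_{T/2}^th\dd\tau$ satisfies $\partial_tV\ge0$ in $\sD'(Q)$. Test this with products $\chi(t)\psi(z)$, where $\psi\ge0$ and $\chi$ ranges over a countable dense family of non-negative test functions. It follows that, for a.e.\ $z$, $V(\cdot,z)$ has a non-negative distributional derivative. It therefore agrees a.e.\ with the non-decreasing function $t\mapsto\lim_nn\int_t^{t+1/n}V(\tau,z)\dd\tau$, which is jointly measurable. This gives \eqref{eq:line}.

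Consequently $W:=u+\int_0^th_-\dd\tau$ is non-decreasing in $t$, and the pointwise limits exist. We have $W(t)\in L^1_\loc(Z)$ for a.e.\ $t$, and hence for every $t\in(0,T)$ by monotonicity. The last assertion follows from monotone convergence for $W$ and dominated convergence for $\int_0^th_-\dd\tau$.
\end{proof}

\section{Maxima of Subsolutions}\label{app:max}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $h_i:=H(\nabla u_i)-\beta_i$. For $\delta>0$, define $\theta_\delta\in C^1(\R)$ by $\theta_\delta(0)=0$ and $\theta_\delta'(y)=\min\{y_+/\delta,1\}$. Set
\[
U_\delta:=u_1+\theta_\delta(u_2-u_1),\qquad\kappa_\delta:=\theta_\delta'(u_2-u_1)\in[0,1].
\]
Then, in $\sD'(Q)$,
\[
\partial_tU_\delta\ge(1-\kappa_\delta)h_1+\kappa_\delta h_2,\qquad\nabla U_\delta=(1-\kappa_\delta)\nabla u_1+\kappa_\delta\nabla u_2 .
\]
For the first relation, mollify $u_i$ and $h_i$ in $(t,z)$, which commutes with $\partial_t$. For the second, mollify $u_i$ in $z$, which commutes with $\nabla$. In each case the classical chain rule applies, and we can pass to the limit in $L^1_\loc(Q)$ because $\theta_\delta'$ is bounded and continuous.

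As $\delta\to0$, $U_\delta\to U:=\max\{u_1,u_2\}$ uniformly and $\kappa_\delta\to\one_A$ pointwise. This gives the formula for $\nabla U$, and
\[
\partial_tU\ge h_1\one_{Q\setminus A}+h_2\one_A=H(\nabla U)-\big(\beta_1\one_{Q\setminus A}+\beta_2\one_A\big).
\]
Since traces are pointwise limits, $U_T=\max\{(u_1)_T,(u_2)_T\}\le\max\{\gamma_1,\gamma_2\}$.
\end{proof}

\end{document}
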